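\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Grl}{\mathbf{Gr}^{\mathrm{loc}}}
\newcommand{\Fl}{\underline{\mathsf{Fl}}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
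\newcommand{\Coh}{\mathrm{Coh}^-}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Bun}{\mathrm{Bun}^{\mathbf{G}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tw}{Tw}

\begin{document}

\title{Factorization of the flag Grassmannian by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hennion, Melani and Vezzosi attached a derived Grassmannian of $\G$-bundles to a flag of subschemes of a surface, and proved that it factorizes over good pairs of flags. We give a short proof of their theorem. Formal glueing allows one to delete the intersection of the two divisors, and factorization then follows from Zariski descent, as it does on a curve. The argument identifies the original projection maps, is natural in the flags and in the base, and applies to closed subsets of any locally Noetherian complex scheme, both for bundles and for complexes.
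\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a smooth complex projective curve and $\G$ a smooth affine group scheme over $\mathbb C$. The fiber of the \emph{Beilinson--Drinfeld Grassmannian} at a finite subset $\underline x\subset\Sigma$ classifies $\G$-bundles trivialized away from $\underline x$. When $\underline x$ and $\underline y$ are disjoint, the fiber at $\underline x\cup\underline y$ is the product of the fibers at $\underline x$ and at $\underline y$. This \emph{factorization} has an elementary cause: $\Sigma\sm\underline x$ and $\Sigma\sm\underline y$ cover $\Sigma$, and bundles glue along open covers (see \cite[5.3.10]{BD} or \cite[\S 7.3]{BR}).

Two divisors on a smooth projective surface $X$ usually meet, so their complements do not cover $X$. Hennion, Melani and Vezzosi \cite{HMV} obtained a factorization formula by working with \emph{flags} $F=(D,Z)$ in $X\times S$, where $D$ is a relative effective Cartier divisor and $Z\subset D$ is finite and flat over $S$. Their \emph{flag Grassmannian} $\Gr(F)$ is a derived stack over $X\times S$. It classifies $\G$-bundles with a trivialization away from $D$ and a compatible trivialization on the formal neighbourhood of $Z$. It has an equivalent local version $\Grl(F)$, in which the bundle lives only on the formal neighbourhood of $D$. A pair of flags is \emph{good} if $D_1\cap D_2$ is a relative effective Cartier divisor in each $D_i$ and equals $Z_1\cap Z_2$. Such a pair has a union $F_1\cup F_2=(D_1+D_2,Z_1\cup Z_2)$, and restriction to the formal neighbourhood of $D_i$ leads to projections $q_i\colon\Grl(F_1\cup F_2)\to\Grl(F_i)$. The main theorem of \cite{HMV} is the following.

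\begin{thm*}[{\cite[Theorem 6.2.1]{HMV}}]
For every Noetherian affine scheme $S$ and every good pair of flags $(F_1,F_2)$ in $X\times S_\red$, the map
\[
(q_1,q_2)\colon\Grl(F_1\cup F_2)\longrightarrow\Grl(F_1)\times\Grl(F_2)
\]
is an equivalence over $X\times S$, natural in $(F_1,F_2)$ and in $S$. The same holds with perfect complexes in place of $\G$-bundles.
\end{thm*}

The purpose of this paper is to show that the argument for curves proves this theorem too, after one excision. No result of \cite{HMV} is used. Here is an outline.\\

\noindent\textbf{Formal glueing.} Apart from Zariski descent, the only geometric input is a Beauville--Laszlo theorem for flat morphisms. It is known, and we include its short proof in Section \ref{sec:glueing}.\\

\noindent\textbf{Excision.} In Section \ref{sec:excision} we observe that a bundle already trivialized on the formal neighbourhood of $Z$ extends uniquely across any closed subset of $Z$. Deleting such a subset therefore does not change the flag Grassmannian.\\

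\noindent\textbf{Flag-factorization.} For a good pair, $D_1\cap D_2$ lies in $Z_1\cup Z_2$, so it can be deleted. The two divisors are then disjoint, and their complements form an open cover. In Section \ref{sec:factorization} this becomes a single commutative square (Theorem \ref{thm:main}). Naturality is established afterwards (Theorem \ref{thm:natural}). The proof sees only the closed sets underlying the flags, and needs neither flatness, transversality nor a bound on the dimension.\\

\noindent\textbf{Related works.} The only earlier proof known to us is that of \cite[\S 6.2]{HMV}, which starts from the \emph{closed} cover $D_1\cup D_2$. It shows that perfect complexes on formal neighbourhoods glue along this cover, using an inductive computation with inverse limits of Koszul complexes, patching along closed immersions, and algebraization. It then proves a separate full faithfulness statement on punctured neighbourhoods, and passes to $\G$-bundles by Tannaka duality. Working with an open cover removes all of these steps.

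The definitions of the Grassmannians and of the projections are those of \cite{HMV}. So is the idea of using formal glueing to compare the local and global versions and to invert the map $u_i$ of \S\ref{sub:projections}. Formal glueing goes back to \cite{FR,BL,MB}; for later forms see \cite[Theorem 1.4]{Bh}, \cite{HR}, \cite[\S 7.4]{SAG} and \cite{HPV}. Our proof of it is the local cohomology argument of \cite[\S 5]{Bh}, and the passage from modules to torsors through affine morphisms is as in \cite{MB,HR}. The use of twisted arrows in \S\ref{sub:functoriality} is a standard device; it replaces the lax functors to cocorrespondences of \cite[\S\S 5.3, 5.5]{HMV}. Maffei, Melani and Vezzosi \cite{MMV} study other Grassmannians of a flag, and factorize them over the points of $Z$ with $D$ fixed. We do not revisit the other results of \cite{HMV}, such as the $2$-Segal property and representability.\\

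\noindent\textbf{Notations.} All schemes are over $\mathbb C$, and functors between categories of sheaves are derived. A derived ring $A$ is Noetherian if $\pi_0A$ is Noetherian and each $\pi_nA$ is a finite $\pi_0A$-module. A map $A\to A'$ is flat if it is flat on $\pi_0$ and $\pi_nA\otimes_{\pi_0A}\pi_0A'\simeq\pi_nA'$ for all $n$. We write $\mathrm t_0V$ for the classical truncation of $V$. Given $V\to Y$ and a closed subset $C\subset Y$, the complement in $V$ of the preimage of $C$ is denoted by $V\sm C$.

The letter $\cB$ stands for any one of $\Bun$, $\Perf$, $\Coh$ and $\QCoh$: the groupoid of $\G$-bundles, or the $\infty$-category of perfect, almost perfect or quasi-coherent complexes. Limits are taken in $\infty$-categories. We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Each $\cB$ satisfies Zariski descent. Whether a complex is perfect, or almost perfect, can be checked after a quasi-compact faithfully flat base change \cite[\S 2.8.4]{SAG}.
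\item\label{F2} Let $A$ be a Noetherian derived ring and $I\subset\pi_0A$ an ideal. The ring of functions on the formal completion of $\Spec A$ along $V(I)$ is flat over $A$, and its $\pi_0$ is the ordinary $I$-adic completion of $\pi_0A$ \cite[\S\S 7.3.6, 8.1.2]{SAG}. In particular it is Noetherian.
\end{enumerate}

\section{Formal glueing}\label{sec:glueing}

\subsection{Glueing along a flat morphism}

\begin{prop}\label{prop:glueing}
Let $f\colon V'\to V$ be a flat affine morphism of Noetherian derived schemes, and let $E\subset\mathrm t_0V$ be a closed subscheme over which $\mathrm t_0f$ is an isomorphism. Then restriction is an equivalence
\[
\cB(V)\xrightarrow{\ \sim\ }\cB(V\sm E)\times_{\cB(V'\sm E)}\cB(V').
\]
\end{prop}

\begin{proof}
We first claim that $M\simeq f_*f^*M$ whenever $M\in\QCoh(V)$ vanishes on $V\sm E$. We may assume that $\mathrm t_0f$ is given by a ring map $R\to R'$, and $E$ by an ideal $I\subset R$. By flatness, it suffices to show that $\pi_nM\to\pi_nM\otimes_RR'$ is bijective. The corresponding statement holds for $R/I$-modules by hypothesis, and it passes to extensions and filtered colimits. This proves the claim, since every element of $\pi_nM$ is killed by a power of $I$.

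Now take $\cB=\QCoh$. Let $j\colon V\sm E\to V$ be the inclusion and put $\Gamma M=\fib(M\to j_*j^*M)$. The functors $j^*$ and $\Gamma$ are jointly conservative, and $\Gamma$ commutes with $f_*f^*$ by flat base change. Restriction has the right adjoint
\[
H(N,N')=j_*N\times_{j_*j^*f_*N'}f_*N',\qquad\text{with}\quad j^*H(N,N')\simeq N,\quad\Gamma H(N,N')\simeq\Gamma f_*N'.
\]
The unit $M\to H(j^*M,f^*M)$ is thus an equivalence after applying $j^*$. After applying $\Gamma$ it becomes $\Gamma M\to f_*f^*\Gamma M$, an equivalence by the claim. So the unit is invertible. If $H(N,N')=0$, then $N=0$ and $\Gamma f_*N'=0$. Also $j^*f_*N'\simeq f_*f^*N=0$. Hence $f_*N'=0$, and $N'=0$ because $f$ is affine. The exact functor $H$ is therefore conservative, so the adjunction is an equivalence.

The map $V'\amalg(V\sm E)\to V$ is quasi-compact and faithfully flat. By \ref{F1}, the equivalence just obtained restricts to $\Perf$ and to $\Coh$.

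Finally, apply the case of $\QCoh$ to each $V\times\G^n$, pass to commutative algebra objects, and take the limit over the simplicial diagram $V\times\G^\bullet$. This proves the statement for quasi-coherent commutative algebras with a $\G$-action. In characteristic zero, $\Bun(V)$ is the groupoid of those algebras that are, locally for the flat topology, equivariantly equivalent to $\cO_V\otimes\cO(\G)$. This condition can again be checked on $V'\amalg(V\sm E)$.
\end{proof}

\subsection{Affinized formal neighbourhoods}

Let $Y$ be a locally Noetherian scheme, and let $U=\Spec A\to Y$ with $A$ a Noetherian derived ring. For a closed subset $T\subset Y$, let $U_T$ be the spectrum of the ring of functions on the formal completion of $U$ along the preimage of $T$. This is the scheme written $\widehat T^{\mathrm{aff}}_U$ in \cite{HMV}. It is functorial in $U$ and in $T$, and $U_Y=U$.

\begin{cor}\label{cor:glueing}
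Let $Z\subset T$, $C$ and $E$ be closed subsets of $Y$, with $E\cap T\subset Z$. The following square is Cartesian:
\[
\begin{tikzcd}
\cB(U_T\sm C)\ar{r}\ar{d}&\cB(U_T\sm(C\cup E))\ar{d}\\
\cB(U_Z\sm C)\ar{r}&\cB(U_Z\sm(C\cup E)).
\end{tikzcd}
\]
\end{cor}

\begin{proof}
Let $I_T,I_Z,I_E$ be the radical ideals of $R=\pi_0A$ defined by $T,Z,E$. By \ref{F2}, the map $U_Z\to U_T$ is given on $\pi_0$ by $\widehat R_{I_T}\to\widehat R_{I_Z}$. This is the $I_Z$-adic completion of a Noetherian ring, so it is flat. As $U_Z$ and $U_T$ are flat over $U$, the map $U_Z\to U_T$ is flat as well. Modulo $I_E$ we get the map from the $I_T$-adic to the $I_Z$-adic completion of $R/I_E$, which is bijective because $E\cap T=E\cap Z$. Now apply Proposition \ref{prop:glueing} to $U_Z\sm C\to U_T\sm C$.
\end{proof}

\section{The flag Grassmannian and excision}\label{sec:excision}

\subsection{Setup and notations}

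Fix $Y$ as above and an object $\mathcal E_0\in\cB(Y)$, for instance the trivial bundle. All fibers below are taken over the pullbacks of $\mathcal E_0$, and a \emph{trivialization} is an equivalence with such a pullback. A \emph{presheaf over $Y$} is a contravariant functor of the Noetherian derived affine scheme $U\to Y$.

\begin{defin}\label{def:K}
For closed subsets $Z\subset T$ and $C\subset D$ of $Y$, we define a presheaf over $Y$ by
\[
\K(T,Z;C,D)(U)=\fib\Bigl(\cB(U_T\sm C)\longrightarrow\cB(U_T\sm D)\times_{\cB(U_Z\sm D)}\cB(U_Z\sm C)\Bigr).
\]
\end{defin}

A point of $\K(T,Z;C,D)(U)$ is an object on $U_T\sm C$ with compatible trivializations on $U_T\sm D$ and on $U_Z\sm C$. Restriction makes $\K$ a functor on the poset of such quadruples: we may shrink $T$ and $Z$, and enlarge $C$ and $D$. Every arrow between these presheaves will be a restriction, so all diagrams of such arrows commute.

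\begin{defin}\label{def:Gr}
A \emph{topological flag} in $Y$ is a pair $F=(D,Z)$ of closed subsets with $Z\subset D$. Its \emph{global} and \emph{local Grassmannians} are
\[
\Gr(F)=\K(Y,Z;\emptyset,D),\qquad\Grl(F)=\K(D,Z;\emptyset,D).
\]
\end{defin}

\begin{rem}
For the closed sets underlying a flag of subschemes, these are exactly the formulas of \cite[\S 5.2]{HMV}. There the resulting presheaves are known to be stacks, by a theorem of Mathew \cite{Ma}. This plays no role here, since equivalences and products of stacks are computed on the underlying presheaves.
\end{rem}

\subsection{Excision}

\begin{lem}\label{lem:excision}
Let $Z\subset T$, $C\subset D$ and $E$ be closed subsets of $Y$. The following restriction maps are equivalences.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{shrink} The map $\K(T,Z;C,D)\to\K(T',Z';C,D)$, for closed $T'\subset T$ and $Z'\subset Z\cap T'$, provided that
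\[
D=C\cup E,\qquad E\cap T'=E\cap T,\qquad E\cap Z'=E\cap Z.
\]
\item\label{delete} Both maps in
\[
\K(T,Z;C,D)\to\K(T,Z;C,D\cup E)\to\K(T,Z;C\cup E,D\cup E),
\]
provided that $E\cap T\subset Z$.
\item\label{cover} The map $\K(T,Z;C_1\cap C_2,D)\to\K(T,Z;C_1,D)\times\K(T,Z;C_2,D)$, for closed $C_1,C_2$ with $C_1\cup C_2=D$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $U$. Since limits commute, $\K(T,Z;C,D)(U)$ can be computed in two ways:
\begin{align*}
&\fib\bigl(\rho(T)\to\rho(Z)\bigr),&&\text{where}\quad\rho(-)=\fib\bigl(\cB(U_{-}\sm C)\to\cB(U_{-}\sm D)\bigr),\\
&\fib\bigl(\kappa(C)\to\kappa(D)\bigr),&&\text{where}\quad\kappa(-)=\fib\bigl(\cB(U_T\sm-)\to\cB(U_Z\sm-)\bigr).
\end{align*}
For \ref{shrink}, apply Corollary \ref{cor:glueing} to $T'\subset T$ and to $Z'\subset Z$. The fibers of the rows give $\rho(T)\simeq\rho(T')$ and $\rho(Z)\simeq\rho(Z')$.

For \ref{delete}, the fibers of the columns in the same corollary give $\kappa(C)\simeq\kappa(C\cup E)$ and $\kappa(D)\simeq\kappa(D\cup E)$.

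For \ref{cover}, the open sets $Y\sm C_1$ and $Y\sm C_2$ cover $Y\sm(C_1\cap C_2)$ and meet in $Y\sm D$. Zariski descent on $U_T$ and on $U_Z$ gives $\kappa(C_1\cap C_2)\simeq\kappa(C_1)\times_{\kappa(D)}\kappa(C_2)$. Take fibers over the base point of $\kappa(D)$.
\end{proof}

In particular, part \ref{shrink} with $E=D$ shows that $\Gr(F)\to\Grl(F)$ is an equivalence.

\section{Flag-factorization}\label{sec:factorization}

\subsection{The projection maps}\label{sub:projections}

We call a pair of topological flags $F_i=(D_i,Z_i)$, $i=1,2$, \emph{good} if $D_1\cap D_2=Z_1\cap Z_2$. For such a pair we write
\[
F_1\cup F_2=(D,Z)=(D_1\cup D_2,\,Z_1\cup Z_2),
\]
and $j$ always denotes the index different from $i$. Goodness gives
\begin{equation}\label{eq:good}
D_j\cap D_i\subset Z_i,\qquad\text{and hence}\qquad D_i\cap Z=Z_i.
\end{equation}
Consider the restrictions
\begin{equation}\label{eq:proj}
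\Grl(F_1\cup F_2)\xrightarrow{\ r_i\ }\K(D_i,Z_i;\emptyset,D)\xleftarrow{\ u_i\ }\Grl(F_i).
\end{equation}
The map $u_i$ is an equivalence, by \eqref{eq:good} and Lemma \ref{lem:excision}\ref{delete} with $E=D_j$. We set $q_i=u_i^{-1}r_i$. Diagram \eqref{eq:proj} is the one displayed at the start of \cite[\S 5.5]{HMV}, so the $q_i$ are the projections of \cite[\S 6.1]{HMV}.

\subsection{Factorization property}

\begin{thm}[Factorization]\label{thm:main}
For every good pair of topological flags in a locally Noetherian scheme $Y$, the map
\[
(q_1,q_2)\colon\Grl(F_1\cup F_2)\longrightarrow\Grl(F_1)\times\Grl(F_2)
\]
is an equivalence of presheaves over $Y$.
\end{thm}

\begin{proof}
We must show that $(r_1,r_2)$ is an equivalence. It is the top arrow of the commutative square
\[
\begin{tikzcd}[column sep=large]
\K(D,Z;\emptyset,D)\ar{r}{(r_1,r_2)}\ar{d}[swap]{\alpha}&\prod_i\K(D_i,Z_i;\emptyset,D)\ar{d}{\beta}\\
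\prod_i\K(D,Z;D_j,D)\ar{r}[swap]{\gamma}&\prod_i\K(D_i,Z_i;D_j,D).
\end{tikzcd}
\]
The other three arrows are equivalences by Lemma \ref{lem:excision}.
\begin{itemize}
\item The map $\alpha$ is the composite
\[
\K(D,Z;\emptyset,D)\longrightarrow\K(D,Z;D_1\cap D_2,D)\longrightarrow\K(D,Z;D_2,D)\times\K(D,Z;D_1,D).
\]
Part \ref{delete} with $E=D_1\cap D_2\subset Z$ applies to the first arrow, and part \ref{cover} to the second.
\item Part \ref{delete} with $E=D_j$ applies to the $i$-th factor of $\beta$, because $D_j\cap D_i\subset Z_i$.
\item Part \ref{shrink} with $E=D_i$ applies to the $i$-th factor of $\gamma$, because $D=D_j\cup D_i$, $D_i\cap D=D_i$ and $D_i\cap Z=Z_i$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
Let $F_1,F_2,F_3$ be pairwise good, with union $(D,Z)$. The projection from $\Grl(F_1\cup F_2\cup F_3)$ to $\Grl(F_1)$ through $\Grl(F_1\cup F_2)$ agrees with the direct one, as one sees by restricting every term to $\K(D_1,Z_1;\emptyset,D)$. This is the cocycle condition for the factorization maps.
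\end{rem}

\begin{rem}
Only Zariski descent and Corollary \ref{cor:glueing} were needed from $\cB$. So the theorem also holds for $\cB=\mathrm{Map}(-,\mathcal M)$ when the derived stack $\mathcal M$ is \emph{$\Perf$-local}, meaning that $\mathrm{Map}(-,\mathcal M)$ inverts every map of derived stacks inverted by $\Perf$. To get the corollary for $\mathcal M$, apply this property to the map from the pushout of $U_Z\sm C\leftarrow U_Z\sm(C\cup E)\to U_T\sm(C\cup E)$ to $U_T\sm C$.
\end{rem}

\subsection{Functorialities and flat connection}\label{sub:functoriality}

It remains to make the projections natural. Let $X$ be a smooth projective surface and fix $\mathcal E_0\in\cB(X)$. For a Noetherian affine scheme $S$, let $\sP(S)$ be the set of topological flags in $X\times S$, ordered by
\[
(D,Z)\le(D',Z')\iff D\subset D'\ \text{ and }\ Z=D\cap Z'.
\]
Let $\sP_2(S)\subset\sP(S)^2$ be the subposet of good pairs. The union $\cup\colon\sP_2(S)\to\sP(S)$ preserves the order: if $(F_1,F_2)\le(F_1',F_2')$, then \eqref{eq:good} gives
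\[
D_i\cap(Z_1'\cup Z_2')=D_i\cap Z_i'=Z_i.
\]
Let $\PSh(S)$ be the $\infty$-category of presheaves over $X\times S$. All three constructions are contravariant in $S$.

\begin{thm}\label{thm:natural}
The local Grassmannians define a morphism $\Grl\colon\sP\to\PSh$ of functors of $S$, which sends $F\le F'$ to the composite
\[
\Grl(F)\xleftarrow{\ \sim\ }\K(D',Z';\emptyset,D)\longrightarrow\Grl(F').
\]
The maps $(q_1,q_2)$ are the components of an equivalence
\[
\Grl\circ\cup\ \simeq\ (\Grl\circ\pr_1)\times(\Grl\circ\pr_2)
\]
between morphisms $\sP_2\to\PSh$.
\end{thm}

The following lemma takes care of the backward arrow. For a poset $P$, let $\Tw P$ be the poset of pairs $x\le x'$, with an arrow $(x\le x')\to(y\le y')$ when $x\le y\le y'\le x'$. Let $\pi\colon\Tw P\to P$ send $x\le x'$ to $x$.

\begin{lem}\label{lem:tw}
Let $\mathcal C$ be an $\infty$-category with small limits. Then $\pi^*\colon\Fun(P,\mathcal C)\to\Fun(\Tw P,\mathcal C)$ is fully faithful, and its image consists of the functors $\Phi$ for which every $\Phi(x\le x')\to\Phi(x\le x)$ is an equivalence. The same holds for morphisms of functors of $S$, when $P$ and $\mathcal C$ depend contravariantly on $S$.
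\end{lem}

\begin{proof}
The map $\pi$ is a Cartesian fibration, so the right adjoint $\pi_*$ of $\pi^*$ is computed by limits over the fibers. The fiber at $x$ has the terminal object $x\le x$, so it is weakly contractible. A functor $\Phi$ as in the statement inverts all arrows of this fiber, so its limit over the fiber maps by an equivalence to each of its values there. Hence the unit $\mathrm{id}\to\pi_*\pi^*$ is invertible, and so is the counit at every such $\Phi$.

In the relative case, morphisms $P\to\mathcal C$ form the limit of the $\infty$-categories $\Fun(P(S),\mathcal C(S'))$ over all arrows $S'\to S$, and likewise for $\Tw P$. A limit of fully faithful functors is fully faithful, and its image is described termwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natural}]
Put $\Phi(F\le F')=\K(D',Z';\emptyset,D)$. Along an arrow of $\Tw\sP(S)$, the sets $D'$ and $Z'$ shrink and $D$ grows. Moreover, the value of $\K$ on $U$ depends only on preimages in $U$, so it is compatible with change of $S$. Thus $\Phi$ is a morphism $\Tw\sP\to\PSh$. The map $\Phi(F\le F')\to\Phi(F\le F)=\Grl(F)$ is an equivalence by Lemma \ref{lem:excision}\ref{shrink} with $E=D$. By Lemma \ref{lem:tw}, $\Phi$ descends to the required morphism $\Grl$.

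Next, for $(F_1,F_2)\le(F_1',F_2')$ with unions $(D,Z)$ and $(D',Z')$, consider the restrictions
\[
\K(D',Z';\emptyset,D)\longrightarrow\K(D_i',Z_i';\emptyset,D)\longleftarrow\K(D_i',Z_i';\emptyset,D_i).
\]
They are natural transformations between morphisms $\Tw\sP_2\to\PSh$. The second is an equivalence by Lemma \ref{lem:excision}\ref{delete} with $E=D_j$, because $D_j\cap D_i'\subset D_j'\cap D_i'\subset Z_i'$. Inverting it gives a transformation $\pi^*(\Grl\circ\cup)\to\pi^*(\Grl\circ\pr_i)$, which descends to $\sP_2$ by Lemma \ref{lem:tw}. Setting $(F_1',F_2')=(F_1,F_2)$ recovers \eqref{eq:proj}, so its components are the $q_i$. Theorem \ref{thm:main} concludes the proof.
\end{proof}

We now return to flags of subschemes. Let $\Fl^\dR_X(S)$ and $\Fl^\dR_{X,2}(S)$ be the posets of flags and of good pairs of flags in $X\times S_\red$. As in \cite[\S 4.1]{HMV}, the order is given by inclusions of subschemes such that $Z=D\cap Z'$ as sets. The schemes $X\times S_\red$ and $X\times S$ have the same underlying space. Taking supports therefore gives morphisms $\Fl_X^\dR\to\sP$ and $\Fl^\dR_{X,2}\to\sP_2$ that commute with $\cup$, $\pr_1$ and $\pr_2$. Pulling back Theorem \ref{thm:natural} along them proves the theorem stated in the Introduction. Since it holds over these de Rham prestacks, factorization is compatible with the flat connection. The theorem can also be put in fibered form.

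\begin{cor}
Let $\mathcal Gr_X\to\Fl_X^\dR$ be the pointwise coCartesian fibration classified by the global sections of $\Grl$ over $X\times S$, and let $\mathcal Gr_{X,2}\to\Fl_{X,2}^\dR$ be its pullback along $\cup$. The projections define a Cartesian square
\[
\begin{tikzcd}[column sep=large]
\mathcal Gr_{X,2}\ar{r}{(q_1,q_2)}\ar{d}&\mathcal Gr_X\times\mathcal Gr_X\ar{d}\\
\Fl^\dR_{X,2}\ar{r}[swap]{(\pr_1,\pr_2)}&\Fl^\dR_X\times\Fl^\dR_X.
\end{tikzcd}
\]
\end{cor}

\begin{proof}
Global sections are a limit over $U\to X\times S$, so they preserve products. The Grothendieck construction takes products of functors to fiber products over the base. Apply both to Theorem \ref{thm:natural}.
\end{proof}

\end{document}
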